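# Non-Abelian, supersymmetric black holes in 5 dimensions: smooth horizons without axial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a centre of a timelike supersymmetric solution of $\mathcal N=1,d=5$ Super-Einstein-Yang-Mills theory with flat base space is a smooth horizon. The criterion holds for any model and any compact gauge group, and it assumes no spatial symmetry. The fields must be even under $x\to-x$ and invariant under one specific combination of a rotation and a gauge transformation. The horizon is then analytic. In the SU(2)-gauged ST[2,5] model this gives a $(4k-3)$-dimensional family of static black holes for every instanton number $k$. For every $k\geq6$ we obtain explicit, asymptotically flat black holes, with and without angular momentum, whose horizon is connected and analytic and whose metric has only one Killing vector. We also prove that a smooth spinning horizon supports instanton hair only if it carries a colour charge locked to its spin. In particular, the Yang-Mills field of the BMPV black hole with purely magnetic BPST hair is not smooth at the horizon.

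## Introduction

Stationary black holes tend to have more symmetry than one asks of them. Under the hypotheses of the rigidity theorem, a rotating horizon comes with an axial Killing vector [1]. Supersymmetric black holes escape that theorem, because their stationary Killing vector is null on the horizon. Even so, it has been hard to break their rotational symmetries in 5 dimensions without spoiling the horizon. Reall conjectured that black holes with a single axial symmetry exist [2]. Katona and Lucietti [3] found smooth examples and classified the solutions of minimal supergravity with an axial symmetry that preserves the Killing spinor. As far as we know, their $\mathbb R\times\mathrm U(1)$ is the smallest continuous isometry group of any known smooth, asymptotically flat 5-dimensional black hole.

Two obstructions have been identified in Abelian theories. Candlish and Reall [4] showed that odd multipoles make a static horizon non-smooth. They also showed that a reflection-symmetric row of black holes has an analytic central horizon, although the other horizons remain non-smooth if the row is finite. Horowitz and Reall [5] and Candlish [6] showed that angular dependence along a direction of rotation is also harmful, because the angle winds infinitely many times near the horizon.

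Super-Einstein-Yang-Mills (SEYM) theories offer a source of multipoles that needs no horizon of its own: the instanton. Meessen, Ortín and Ramírez [7] used the characterization of Ref. [8] to construct black holes with non-Abelian hair in these theories. Their method assumes an additional isometry. Their basic examples are a static black hole and a BMPV black hole [9], each with one concentric BPST instanton. The charges of the static one were clarified in Ref. [10], and Ortín and Ruipérez [11] added dyonic hair, again with axial symmetry. Horizonless solutions without symmetry are known from the 't Hooft ansatz [12, 13] and from the general ADHM construction [14], and it is easy to add a pole to them. What has been missing is a way to decide whether the pole is a smooth horizon for all the fields.

Here we give a necessary and sufficient condition for this (Result 1). It contains the two obstructions above, together with a logarithmic winding of the gauge frame that can cancel the second one. It implies a rigidity and no-hair theorem for spinning horizons (Result 2), which excludes the BMPV-BPST solution of Ref. [7]. It also gives all the smooth black holes in the sector of those two basic examples, for every instanton number (Result 3). Finally, it leads to explicit black holes with no axial symmetry at all (Result 4).

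Section 1 collects the equations we need. Section 2 derives the criterion for a general model, and Section 3 applies it to the ST[2,5] model. Section 4 contains our conclusions. Two technical statements are proved in the appendices.

## 1 $\mathcal N=1,d=5$ SEYM theories

We use the conventions of Ref. [7], with signature $(+----)$, and $g$ is the 5-dimensional gauge coupling. A model is specified by a symmetric tensor $C_{IJK}$, invariant under a compact semisimple group $G$. The scalars parametrize

$$C_{IJK}h^Ih^Jh^K=1,\qquad h_I\equiv C_{IJK}h^Jh^K .\tag{1.1}$$

The index $I$ runs over singlets and over an adjoint index $A$. We write $\mathfrak D=d+\mathcal A$, with $\mathcal A=gA^IT_I$ and curvature $\mathcal F$. The singlet generators belong to U(1) factors that act trivially on the scalars and field strengths.

A timelike supersymmetric solution with base $\mathbb E^4$ is built from a connection $\hat A^I$, functions $Z_I$ and a 1-form $\omega$ on the base:

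$$ds^2=f^2(dt+\omega)^2-f^{-1}dx\cdot dx,\qquad h_I=fZ_I,\qquad A^I=-\sqrt3\,h^If(dt+\omega)+\hat A^I .\tag{1.2}$$

The $Z_I$ take values in the open cone $\mathcal C$ of positive multiples of the $h_I$. As in Ref. [7], we invert $h_I=fZ_I$ on $\mathcal C$. Then $f(Z)$ and $h^I(Z)$ are analytic, $G$-equivariant and homogeneous of degrees $-1$ and $0$. The configuration is a supersymmetric solution when [7, 8, 11]

$$\hat F^I=\star\hat F^I,\tag{1.3}$$

$$\hat{\mathfrak D}^2Z_I=\tfrac16C_{IJK}\hat F^J_{mn}\hat F^K_{mn},\tag{1.4}$$

$$(d\omega)^+=\tfrac{\sqrt3}{2}Z_I\hat F^I,\tag{1.5}$$

where $\alpha^+=\frac12(1+\star)\alpha$. The field strengths are $F^I=-\sqrt3\,\hat{\mathfrak D}[h^If(dt+\omega)]+\hat F^I$. With $K=\partial_t$ and $h_I\hat{\mathfrak D}h^I=0$, this gives

$$\sqrt3\,df=h_I\,\iota_KF^I .\tag{1.6}$$

Let $\rho=|x|$, let $\iota_x$ denote contraction with $x^m\partial_m$, and identify 2-forms with antisymmetric matrices. For constant self-dual $\alpha,\alpha'$,

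$$\iota_x\alpha\cdot\iota_x\alpha'=\tfrac14\rho^2\alpha_{mn}\alpha'_{mn},\qquad (x\cdot dx\wedge\iota_x\alpha)^+=\tfrac12\rho^2\alpha,\qquad(\iota_x\alpha\wedge\iota_x\alpha')^+=\rho^2\times\text{constant}.\tag{1.7}$$

It is enough to check these at one point, because the SU(2) $\subset$ SO(4) that fixes all self-dual forms is transitive on spheres. The first identity also shows that a non-zero self-dual form is non-degenerate.

## 2 The horizons of the timelike supersymmetric solutions

### 2.1 Centres

By a *centre* we mean a solution of Eqs. (1.3)–(1.5) on a punctured ball around $x=0$ such that $\hat F^I$ is square-integrable, $Z_I=O(\rho^{-2})$ and $(d\omega)_{mn}=O(\rho^{-4})$. These are the growth rates of the BMPV solution.

Appendix A shows that, in the radial gauge $\iota_x\hat A=0$, the connection $\hat A$ is analytic at the origin and, for a suitable choice of $t$,

$$Z_I=\frac{q_I}{\rho^2}+Y_I,\qquad \omega=\omega_J+\frac{\iota_xb}{\rho^2}+\omega_{\rm reg},\qquad\omega_J\equiv\frac{(Jx)\cdot dx}{\rho^4}.\tag{2.1}$$

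Here $Y_I$, $\omega_{\rm reg}$ and the self-dual 2-form $b$ are analytic. The matrix $J$ is constant and self-dual, so $J^2=-j^2\mathbb 1$ with $j\geq0$. We call $j$ the *spin* of the centre and $q_A$ its *colour charge*.

We always assume that the charges are non-degenerate, $q\in\mathcal C$. Then

$$W\equiv\rho^2/f=R^2+\rho^2w(x),\qquad R^2\equiv1/f(q),\tag{2.2}$$

with $w$ analytic. The charges also define a generator of the gauge group,

$$\Theta\equiv\sqrt3\,gR^4\,h^I(q)\,T_I .\tag{2.3}$$

We say that the centre is a *smooth horizon* if the metric, the scalars and the gauge connection extend smoothly ($C^\infty$), in some coordinates and some gauge, to a Killing horizon of $K$ at $\rho\to0$. As usual, the horizon is required to have a cross-section, so that a neighbourhood of it is covered by Gaussian null coordinates adapted to $K$.

We will show that smoothness is governed by two conditions, written in the radial gauge.

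* **(P)** $\hat A$, $Z$ and $d\omega$ are invariant under pullback by $x\to-x$. We call such fields *even*.
* **(S)** For all real $s$,
$$(e^{sJ})^*\hat A=e^{s\Theta}\hat A,\qquad (e^{sJ})^*Z=e^{s\Theta}Z,\qquad(e^{sJ})^*d\omega=d\omega .$$

In gauge-invariant terms, $-\mathbb 1$ and $e^{sJ}$ must lift to symmetries that act on the adjoint fibre over the origin as $1$ and $e^{s\Theta}$. The two formulations agree because such a symmetry commutes with parallel transport along rays, and is therefore constant in the radial gauge.

Both directions of the proof use one formula. For a constant $B\in\mathfrak{so}(4)$, introduce coordinates $r=\rho^2$ and $n\in S^3$ by

$$x=r^{\frac12+B}n,\qquad\frac{dx\cdot dx}{r}=dn\cdot dn+2\xi\,\frac{dr}{r}+\left(\tfrac14+|Bn|^2\right)\frac{dr^2}{r^2},\qquad\xi\equiv(Bn)\cdot dn ,\tag{2.4}$$

where $r^B=e^{B\log r}$. Suppose that, for a coordinate $v$, a function $N$ and a 1-form $\vartheta$,

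$$dt+\omega=dv+\frac{\vartheta}{r}-N\frac{dr}{r^2}.\tag{2.5}$$

Since $f=r/W$, the metric is then given by

$$\begin{aligned}W^2ds^2={}&(r\,dv+\vartheta)^2-W^3dn\cdot dn-2N\,dv\,dr\\&-2\left[N\vartheta+W^3\xi\right]\frac{dr}{r}+\left[N^2-W^3\left(\tfrac14+|Bn|^2\right)\right]\frac{dr^2}{r^2}.\end{aligned}\tag{2.6}$$

We also write $\zeta\equiv(Jn)\cdot dn$. This is a Killing 1-form on $S^3$ of constant length $j$.

### 2.2 Sufficient conditions

Assume (P), (S) and $j<R^3$, and set

$$\Sigma\equiv\sqrt{R^6-j^2},\qquad B=-\frac{J}{2\Sigma},\qquad\tau=\frac{\Theta}{2\Sigma}.\tag{2.7}$$

Let $u(x)$ be analytic and even, with $u(e^{sJ}x)=e^{s\Theta}u(x)$, and let $\sum_du_{2d}$ be its Taylor series. Then

$$r^\tau u(x)=\sum_d r^d\,u_{2d}(n)\tag{2.8}$$

is analytic in $(r,n)$ across $r=0$. This applies to $\rho^2Z$ and to $w$. The same is true for 1-forms with these symmetries, such as $\hat A$. Their series start at $d=1$, so the factor $dr/r$ in $dx$ produces no pole.

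The group generated by $-\mathbb 1$ and $e^{sJ}$ is compact. Averaging $\omega$ over it preserves the form (2.1) and changes $\omega$ by an exact form, so we may take $b$ and $\omega_{\rm reg}$ to be invariant. The only terms of $\omega$ that are not analytic in $(r,n)$ then come from

$$\omega_J=\frac\zeta r-\frac{j^2}{2\Sigma}\frac{dr}{r^2},\qquad\frac{\iota_xb(0)}{\rho^2}=\iota_nb(0)\cdot dn+\big(\iota_nb(0)\cdot Bn\big)\frac{dr}{r}.$$

The coefficient of $dr/r$ is constant by Eq. (1.7). By choosing $t-v$ to be a suitable function of $r$, we therefore obtain Eq. (2.5) with

$$\vartheta=\zeta+r\times(\text{analytic 1-form}),\qquad N=N_0+N_1r,$$

for any constants $N_0,N_1$ we like.

Since $W=R^2+w(0)r+O(r^2)$, we can choose these constants so that $N=R^3W^{3/2}/(2\Sigma)+O(r^2)$. In particular, $N_0=R^6/(2\Sigma)$. Moreover,

$$\xi=-\frac{\zeta}{2\Sigma},\qquad\tfrac14+|Bn|^2=\frac{R^6}{4\Sigma^2}.$$

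The two square brackets in Eq. (2.6) are thus $O(r)$ and $O(r^2)$ respectively, and the metric is analytic.

At $r=0$ the only non-zero component $g_{v\mu}$ is $g_{vr}=-N_0/R^4$. The metric induced on $S^3$ is $-(R^2dn\cdot dn-\zeta^2/R^4)$, which is definite because $j<R^3$. Hence the metric is non-degenerate, and $r=0$ is a Killing horizon of $K=\partial_v$ with area $2\pi^2\Sigma$. It is a future horizon, since $t-v\simeq\Sigma/(2r)$.

Finally, we perform the gauge transformation $r^\tau$. The scalars $h'=h(r^\tau\rho^2Z)$ are analytic by Eq. (2.8), and they equal $h(q)$ at $r=0$. The connection becomes

$$\mathcal A'=r^\tau\hat{\mathcal A}\,r^{-\tau}-\sqrt3\,g\,h'^IT_I\frac{r\,dv+\vartheta}{W}+\left[\sqrt3\,g\frac NWh'^IT_I-\tau\right]\frac{dr}{r}.\tag{2.9}$$

The bracket vanishes at $r=0$ by Eqs. (2.3) and (2.7). All the fields therefore extend analytically through the horizon.

### 2.3 Necessary conditions

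For the converse we must show that no other choice of coordinates or gauge can do better. Assume that the centre is a smooth horizon. In Gaussian null coordinates $(v,\lambda,y^a)$, with $K=\partial_v$ and the exterior at $\lambda>0$,

$$ds^2=f^2dv^2-2dv\,(d\lambda+\lambda\beta)-\gamma ,\tag{2.10}$$

where $\beta=\beta_ady^a$ and $\gamma=\gamma_{ab}dy^ady^b$ are smooth. We treat a future horizon. For a past horizon, $N$, $B$ and $\tau$ below change sign together and the conclusion is the same. We work over a small ball $U$ in the cross-section. Comparison with Eq. (1.2) gives

$$dt+\omega=dv-\frac{d\lambda+\lambda\beta}{f^2},\qquad\frac{dx\cdot dx}{f}=\frac{(d\lambda+\lambda\beta)^2}{f^2}+\gamma,\qquad\frac{d^4x}{f}=d\lambda\,\mathrm{vol}_\gamma .\tag{2.11}$$

Call a form *logarithmic* if its components in the basis $d\lambda/\lambda,\,dy^a$ are smooth up to $\lambda=0$. We will use twice the following fact, proved in Appendix B.

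> Let $\Omega$ be a logarithmic connection for a compact group, whose curvature components in that basis vanish at $\lambda=0$. A gauge transformation that is smooth up to $\lambda=0$ brings it to the form $M\,d\lambda/\lambda+\Omega_ady^a$, with $M$ constant and $\Omega_a=O(\lambda)$. If $\Omega$ is flat, then $\Omega_a=0$.

#### 2.3.1 The metric function

By Eq. (1.6), $f$ is smooth. It vanishes on the horizon, so $f=\lambda\Delta$ with $\Delta\geq0$ smooth. We claim that $\Delta>0$.

By Eq. (2.2), $d\log f$ has bounded length in the metric $dx\cdot dx/f$. By Eq. (2.11), so do the vectors $\partial_a-\lambda\beta_a\partial_\lambda$. Hence $(\partial_a-\lambda\beta_a\partial_\lambda)\log f$ is bounded, which gives $|\partial_a\Delta|\leq C\Delta$ at $\lambda=0$. By Grönwall's inequality, $\Delta(0,y)$ vanishes either nowhere or everywhere on $U$.

In the second case $f=O(\lambda^2)$. The region $f<\epsilon$ then has volume at least of order $\epsilon^{1/2}$ for the measure $d\lambda\,\mathrm{vol}_\gamma$. But this measure equals $d^4x/f$ and $f\simeq\rho^2/R^2$, so that volume is $O(\epsilon)$. This contradiction proves the claim.

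#### 2.3.2 The coordinates

Let $e^a$ be an orthonormal coframe for $\gamma$. Then

$$\theta=\sqrt f\left(\Delta^{-1}(d\lambda/\lambda+\beta),\ e^a\right)$$

is an orthonormal coframe for $dx\cdot dx$. The forms $\theta/\sqrt f$ are a basis of the logarithmic 1-forms, their exterior derivatives are logarithmic, and so is $d\log f$. The Levi-Civita connection in this coframe is therefore logarithmic, and it is flat.

After a smooth rotation of $\theta$, this connection equals $B\,d\lambda/\lambda$ for a constant $B\in\mathfrak{so}(4)$. The coframe $\lambda^B\theta$ is then parallel. After a further constant orthogonal transformation, $dx=\lambda^B\theta$.

It follows that $\lambda\partial_\lambda x=\lambda^{\frac12+B}\chi$ with $\chi$ smooth. Since $x\to0$ at the horizon,

$$x=\lambda^{\frac12+B}X,\qquad X(\lambda,y)=\int_0^1s^{-\frac12+B}\chi(s\lambda,y)\,ds ,\tag{2.12}$$

and $X$ is smooth. At $\lambda=0$ we have $|X|^2=R^2\Delta>0$. So $r=\rho^2=\lambda|X|^2$, $n=|X|^{-1-2B}X$ and $W=r/f$ are smooth, and $x=r^{\frac12+B}n$.

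The last of Eqs. (2.11) now reads $\frac12W\,dr\,\mathrm{vol}_{S^3}=d\lambda\,\mathrm{vol}_\gamma$, so the Jacobian does not vanish. Thus $(v,r,n)$ are smooth coordinates of the given extension, for some constant $B$.

#### 2.3.3 The rotation

The first of Eqs. (2.11) now has the form (2.5), with $N>0$ and $\vartheta$ smooth, and with no $dr$ component in $\vartheta$. Smoothness of Eq. (2.6) requires, at $r=0$,

$$N\vartheta=-R^6\xi,\qquad N^2=R^6\left(\tfrac14+|\xi|^2\right).\tag{2.13}$$

Let $d_S$ be the exterior derivative on $S^3$, and measure forms in the basis $dr/r,\,dn$. Equations (2.5) and (2.1) give two expressions for $d\omega$:

$$r\,d\omega=d_S\vartheta+\frac{dr}{r}\wedge(d_SN-\vartheta)+O(r)=r\,d\omega_J+O(r).\tag{2.14}$$

On a sphere of constant $r$, the form $r\,d\omega_J$ restricts to $d_S[(r^{-B}Jr^Bn)\cdot dn]$. Hence $r^{-B}Jr^B$ has a limit as $r\to0$. An orbit of a one-parameter group of isometries can converge only if it is constant, so $[B,J]=0$.

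Then $\omega_J=\zeta/r+(Jn\cdot Bn)\,dr/r^2$, and the $dr$ components of Eq. (2.14) give, at $r=0$,

$$\vartheta=\zeta+d_S(N+Jn\cdot Bn).$$

By Eq. (2.13), every term here is the restriction of an explicit analytic expression on $S^3$, so the identity holds on the whole sphere. Both $\zeta$ and $\vartheta=-R^6\xi/N$ are divergence-free, because $\xi$ is Killing and $N$ is constant along it. Thus $N+Jn\cdot Bn$ is harmonic on $S^3$, hence constant, and $\vartheta=\zeta$.

Equation (2.13) now gives $\xi=-N\zeta/R^6$ and $N^2(1-j^2/R^6)=R^6/4$. Therefore

$$j<R^3,\qquad N|_{r=0}=\frac{R^6}{2\Sigma},\qquad B=-\frac{J}{2\Sigma}.$$

#### 2.3.4 The gauge

In the gauge of Eq. (1.2), $\partial_t$ acts on charged fields as $\mathfrak D_K+\sqrt3\,gfh^IT_I$. This operator is smooth in the extension. Transporting a smooth frame from $v=0$ with it, we obtain a smooth gauge related to the original one by a $t$-independent transformation.

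In that gauge,

$$\hat{\mathcal A}=\mathcal A+\sqrt3\,g\,h^IT_I\,\frac{r\,dv+\vartheta-N\,dr/r}{W}$$

is a logarithmic connection on the base. Its curvature is $O(r)$, because $\hat F_{mn}$ is bounded. There is thus a smooth gauge in which $\hat{\mathcal A}=-\tau\,dr/r+\mathcal B$, where $\tau$ is constant and $\mathcal B=O(r)$ is smooth with no $dr$ component. The residue is $\tau=\sqrt3\,g(N/R^2)h^IT_I|_{r=0}$.

The singular transformation $r^{-\tau}$ turns this connection into $r^{-\tau}\mathcal B\,r^\tau$, which has no $dr$ component and tends to zero as $r\to0$.

There is also an analytic gauge on the whole ball with these two properties. It is defined by parallel transport from the origin along the spirals $s\mapsto s^{1+2B}x$, $0\leq s\leq1$. It is analytic because the transport equation has coefficients that are bounded in $s$ and holomorphic in $x$.

The transformation between these two gauges does not depend on $r$, and its angular derivatives tend to zero. It is therefore constant, and we absorb it in the frame at the origin. In this spiral gauge $h^I\to h^I(q)$. Conjugation by $r^{-\tau}$ does not change the limit of $h^IT_I$, which is proportional to $\tau$. Hence $\tau=\Theta/(2\Sigma)$, as in Eq. (2.7).

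#### 2.3.5 The Taylor coefficients

Expand $\hat{\mathcal A}$, $\rho^2Z$ and $\rho^2d\omega$ in the spiral gauge into terms of weight $d$ under dilations of $x$. The terms of each weight lie in a finite-dimensional space, on which the operators $e^{s\tau}(e^{sB})^*$ act unitarily. Decompose them into eigenvectors with eigenvalues $e^{i\mu s}$.

In the smooth coordinates and gauge, such an eigenvector depends on $r$ through the factor

$$r^{d/2+i\mu}.$$

On the other hand, $\mathcal B$, $Wh_I$ and the components of $r\,d\omega$ are smooth, so their asymptotic expansions contain only integer powers of $r$. A trigonometric polynomial in $\log r$ that has a limit as $r\to0$ is constant. By induction on $d$, every term with $d$ odd or $\mu\neq0$ vanishes over an open subset of $S^3$, and hence everywhere. Since the series converge, this is exactly (P) and (S).

Summarizing Sections 2.2 and 2.3:

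> **Result 1.** In any $\mathcal N=1,d=5$ SEYM theory, a centre with $q\in\mathcal C$ is a smooth horizon if and only if $j<R^3$ and conditions (P) and (S) hold. All the fields then extend analytically through the horizon, whose cross-sections are 3-spheres of area $2\pi^2\sqrt{R^6-j^2}$.

### 2.4 Spinning horizons

If $j=0$ and $q_A=0$, condition (S) is empty and only the discrete condition (P) remains.

If $j\neq0$, the rotations $e^{sJ}$ commute with the anti-self-dual complex structures of $\mathbb E^4$. Condition (S) then forces a triholomorphic U(1) symmetry, which extends to the whole solution by analyticity. This is the symmetry that Ref. [7] assumes.

Suppose further that $q_A=0$ and that $\hat A$ has finite action on $\mathbb E^4$. Then $q$ is $G$-invariant, so $h^A(q)=0$, and (S) says that $\mathcal L_{Jx}\hat{\mathcal A}=0$ in the radial gauge. The field $\Psi=\iota_{Jx}\hat{\mathcal A}$ is $O(\rho^2)$ at the origin and obeys

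$$\hat{\mathfrak D}_m\Psi=-(Jx)_n\hat{\mathcal F}_{nm}.$$

The Yang-Mills equation and Eq. (1.7) give

$$\hat{\mathfrak D}^2\Psi=-J_{nm}\hat{\mathcal F}_{nm},\qquad x\cdot\hat{\mathfrak D}\Psi=-\tfrac14\rho^2J_{nm}\hat{\mathcal F}_{nm}.$$

Therefore $\hat{\mathfrak D}^2(\Psi/\rho^2)=0$ away from the origin. Up to normalization, $\Psi/\rho^2$ is the Higgs field of Kronheimer's correspondence [15].

The function $|\Psi/\rho^2|^2$ is subharmonic and bounded near the origin. It tends to zero at infinity, because finite action implies $\hat{\mathcal F}=O(\rho^{-4})$ [16]. By the maximum principle, $\Psi=0$. Then $\iota_{Jx}\hat{\mathcal F}=0$, and self-duality gives $\hat{\mathcal F}=0$.

> **Result 2.** A smooth horizon with $j\neq0$ forces a triholomorphic U(1) symmetry. If it has no colour charge, it admits no instanton hair of finite action.

The solution of Section 3.2.2 of Ref. [7] has $j\neq0$, $q_A=0$ and a BPST instanton. Its metric is analytic at the horizon by Eq. (2.6), but the full solution has no smooth extension. Two colour components of $\hat A$ behave as $r^{1\pm ij/\Sigma}$, so the corresponding radial components of the field strength oscillate without a limit. Result 2 applies equally to the dyonic field D2 of Ref. [11] on flat space whenever $j\neq0$, since its $Z_A$ has no pole.

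## 3 Black holes of the SU(2)-gauged ST[2,5] model

### 3.1 The model

There are two singlets, $I=0,1$, and a triplet, which we denote by an arrow. The non-zero couplings are $C_{011}=\frac16$ and $C_{0AB}=-\frac16\delta_{AB}$, and $\mathfrak D\vec Z=d\vec Z+g\vec A\times\vec Z$. The cone $\mathcal C$ is given by $Z_0>0$ and $Z_1>|\vec Z|$, and

$$f^{-3}=\tfrac{27}{2}Z_0\big(Z_1^2-\vec Z^{\,2}\big),\qquad h^0=\frac1{3fZ_0},\qquad h^1=9f^2Z_0Z_1,\qquad\vec h=-9f^2Z_0\vec Z .\tag{3.1}$$

We take $\hat A$ of finite action on $\mathbb E^4$, with instanton number $k\geq1$. The Abelian $\hat F^{0,1}$ are then harmonic and square-integrable, so they vanish. Equations (1.4) and (1.5) become

$$\nabla^2Z_0=-\tfrac1{36}\hat F^A_{mn}\hat F^A_{mn},\qquad\nabla^2Z_1=0,\qquad\hat{\mathfrak D}^2\vec Z=0,\qquad(d\omega)^+=\tfrac{\sqrt3}2Z_A\hat F^A .\tag{3.2}$$

In this model $\Theta$ acts as $-9\sqrt3\,gq_0\,q_AT_A$. Suppose that the horizon is smooth and $j\neq0$. Since $e^{\pi J/j}=-\mathbb 1$, conditions (P) and (S) imply that $e^{\pi\Theta/j}$ fixes $\hat A$. A non-trivial SU(2) instanton is irreducible, so this element is the identity of SO(3). Together with Result 2, this locks the spin to the colour charge:

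$$m\,j=\tfrac{9\sqrt3}{2}\,|g|\,q_0\,|\vec q\,|\qquad\text{for some integer }m\geq1 .\tag{3.3}$$

Below, $q_0,q_1,c_0,c_1$ are positive constants, with $c_0$ chosen so that $f\to1$ at infinity. The 't Hooft symbols are $\eta^A_{BC}=\bar\eta^A_{BC}=\varepsilon_{ABC}$ and $\eta^A_{B4}=-\bar\eta^A_{B4}=\delta_{AB}$, with $\varepsilon_{1234}=1$.

Since $g^{tt}=f(f^{-3}-|\omega|^2)$, the inequality $|\omega|^2<f^{-3}$ makes $t$ a time function and excludes closed causal curves in the exterior.

### 3.2 The solutions

#### 3.2.1 All the colourless black holes

The two basic examples of Ref. [7] belong to the following sector: there is a single centre, $\vec q=0$, and $Z_{0,1}\to c_{0,1}$, $\vec Z\to0$ and $d\omega\to0$ at infinity. We can now find all the smooth black holes in this sector.

The maximum principle gives $\vec Z=0$, and Result 2 gives $j=0$. Then $d\omega$ is closed, anti-self-dual, regular at the origin and decaying, so it vanishes. The remaining equations have the unique solution

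$$Z_0=c_0+\frac{q_0}{\rho^2}+\frac1{144\pi^2}\int\frac{\hat F^A_{mn}\hat F^A_{mn}(x')}{|x-x'|^2}\,d^4x',\qquad Z_1=c_1+\frac{q_1}{\rho^2}.\tag{3.4}$$

Both functions are positive, so the exterior is static, regular and asymptotically flat for every instanton. By Result 1, the horizon is smooth exactly when $\hat A$ is even.

To count the even instantons, recall that the moduli space on $S^4$ is a manifold of dimension $8k-3$. Its tangent space is the group $H^1$ of the deformation complex $\Lambda^0\to\Lambda^1\to\Lambda^2_-$ with adjoint coefficients, and $H^0=H^2=0$ [17].

The reflection acts on this moduli space. At a fixed point it has a unique lift to the adjoint bundle. The lift acts over the origin by an element of order at most 2, whose conjugacy class is locally constant. The even instantons are therefore a union of components of the fixed-point set.

For an even instanton, choose the lift to the SU(2) bundle that equals $+1$ over the origin. Its square is parallel, so it equals $1$ everywhere. The lift is thus $\pm1$ over infinity, and it acts trivially on the adjoint fibre at both fixed points of $S^4$. The Atiyah–Bott formula [18] gives

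$$-\mathrm{tr}_{H^1}=2\times\frac{3\,(1+4+3)}{16}=3 .$$

The invariant subspace of $H^1$ has dimension $\frac12(8k-3-3)=4k-3$. The next subsection shows that even instantons exist for every $k$.

> **Result 3.** The black holes with a smooth horizon in this sector are exactly the static solutions (3.4) built on even instantons. For fixed $q_{0,1}$, $c_{0,1}$ and $k\geq1$, and before dividing by rotations, they form a non-empty manifold of dimension $4k-3$.

For $k=1$ the only modulus is the size, and we recover the static solution of Ref. [7]. For any $k$, all members of the family have the same mass and entropy: $Z_0\simeq c_0+\big(q_0+\frac{2k}{9g^2}\big)\rho^{-2}$ at infinity, and $R^6=\frac{27}2q_0q_1^2$. This agrees with the interpretation of the charges in Ref. [10].

#### 3.2.2 Black holes with only one Killing vector

Choose distinct points $a_1,\dots,a_k$ and sizes $\ell_i>0$ such that the set of pairs $(a_i,\ell_i)$ is invariant under $a\to-a$. For odd $k$, one of the points is the origin. Define

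$$P=1+\sum_i\frac{\ell_i^2}{|x-a_i|^2},\qquad\mathcal D=P\prod_i|x-a_i|^2,\qquad g\hat A^A=-\bar\eta^A_{mn}\,\partial_n\log P\,dx^m .\tag{3.5}$$

The function $\mathcal D$ is a positive polynomial. For a Higgs expectation value $\nu$ with $|\nu|<c_1$, take

$$\begin{gathered}Z_0=c_0+\frac{q_0}{\rho^2}+\frac{\nabla^2\log\mathcal D}{18g^2},\qquad Z_1=c_1+\frac{q_1}{\rho^2},\\ \vec Z=\frac{\nu}{P}\,\vec e_3,\qquad\omega=\frac{\sqrt3\,\nu}{2g}\,\bar\eta^3_{mn}\,\partial_nP^{-1}dx^m .\end{gathered}\tag{3.6}$$

These local expressions are known [11–13], and they are quickly checked.

* The equation for $Z_0$ is the standard identity $g^2\hat F^A_{mn}\hat F^A_{mn}=-2\nabla^2\nabla^2\log\mathcal D$ [19].
* The four 1-forms $d\log P$ and $g\hat A^A$ are orthogonal and of equal length, and $\partial\cdot\hat A^A=0$. Hence $\hat{\mathfrak D}^2\vec Z=\nu\,\vec e_3\,(\nabla^2-2|\partial\log P|^2)P^{-1}=0$.
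* The same frame satisfies $-(d\log P\wedge\hat A^3)^+=g(\hat A^1\wedge\hat A^2)^+$. Hence $(d(\hat A^3/P))^+=\hat F^3/P$, which is the equation for $\omega$.

**The horizon.** We have $j=0$ and $\vec q=0$, and all the fields are even in the gauge (3.5). If no $a_i$ is at the origin, this gauge is regular there. Otherwise it is related to a regular gauge by the unit quaternion $x/\rho$, whose adjoint action is even. In both cases (P) holds, and the horizon is analytic.

**The exterior.** The Cauchy–Schwarz inequality gives $|\partial P|^2\leq(P-1)^2\sum_i4|x-a_i|^{-2}$. Therefore

$$\nabla^2\log\mathcal D=\sum_i\frac4{|x-a_i|^2}-\frac{|\partial P|^2}{P^2}\geq\frac{(2P-1)\,|\partial P|^2}{P^2(P-1)^2}\geq0 .$$

So $Z\in\mathcal C$ everywhere. Using $Z_1>|\nu|$, we also find

$$f^{-3}>\frac{3\nu^2}{4g^2}\left(1-P^{-2}\right)\nabla^2\log\mathcal D\geq\frac{3\nu^2}{4g^2}\frac{|\partial P|^2}{P^4}=|\omega|^2 .\tag{3.7}$$

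There are no closed causal curves outside the horizon for any value of the parameters. At infinity,

$$\omega\simeq\frac{\sqrt3\,\nu}{g}\Big(\sum_i\ell_i^2\Big)\frac{(\bar\eta^3x)\cdot dx}{\rho^4}.$$

For $\nu\neq0$ the solution has angular momentum, all of it carried by the hair.

**The isometries.** We look for all Killing vectors of the metric, whether or not they preserve the matter fields. Consider first $\nu=0$.

The metric is static, so $K$ is an eigenvector of the Ricci tensor. For a null vector $l$, the Einstein equations express $R_{\mu\nu}l^\mu l^\nu$ as a sum of terms of the same sign. This sum can vanish only if every $\iota_lF^I$ has zero norm. But $\iota_lF^A=\iota_l\hat F^A$ is purely spatial, and it is non-zero wherever $\hat F^A\neq0$.

On that dense set the Ricci tensor thus has no null eigenvector. It then has only one timelike eigendirection, because two of them would share an eigenvalue and span a null eigenvector. So the direction of $K$ is determined by the metric. Every Killing vector $V$ satisfies $[V,K]=cK$, and $c$ is constant because $[V,K]$ is also Killing.

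It follows that $V$ projects to the base, with $V(f)=cf$ and $\mathcal L_V(dx\cdot dx)=c\,dx\cdot dx$. Its projection is therefore $\frac c2x+Sx+x_0$, with $S\in\mathfrak{so}(4)$. Boundedness of $V(\log f)$ at the origin gives $x_0=0$, and its decay at infinity gives $c=0$. The rotation $S$ then preserves $f$, and hence $\nabla^2\log\mathcal D$.

At infinity,

$$\log\mathcal D=k\log\rho^2+\frac{\sum_i(|a_i|^2+\ell_i^2)}{\rho^2}-\frac{2\,x\cdot Qx}{\rho^4}+O(\rho^{-3}),\qquad Q\equiv\sum_ia_ia_i^T .\tag{3.8}$$

The function $(Sx)\cdot\partial\log\mathcal D$ is harmonic on $\mathbb E^4$ and decays, so it vanishes. By Eq. (3.8), $[S,Q]=0$. If $Q$ has four distinct eigenvalues, this forces $S=0$, and $V$ is a constant multiple of $K$.

The condition on $Q$ holds for generic symmetric configurations with $k\geq6$. The simplest example consists of the six points $\pm e_1,\pm2e_2,\pm3e_3$, with equal sizes.

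Now let $\nu$ vary. Killing vectors are the parallel sections $(V,\nabla V)$ of a connection on a bundle of rank 15 [20]. They correspond to the vectors at one point that are fixed by the holonomies of all loops. At $\nu=0$, finitely many loops already impose 14 independent linear conditions. Their holonomies are analytic in $\nu$, so a $14\times14$ minor that is non-zero at $\nu=0$ has only isolated zeros.

> **Result 4.** Equations (3.5) and (3.6) describe asymptotically flat supersymmetric black holes with a connected horizon. They are analytic on and outside the horizon and have no closed causal curves outside it. If $Q$ has four distinct eigenvalues, which can be arranged for every $k\geq6$, the only Killing vectors of the metric are the multiples of $\partial_t$. This holds for $\nu=0$ and for all $\nu$ outside a discrete subset of $(-c_1,c_1)$.

#### 3.2.3 A smooth spinning horizon with non-Abelian hair

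Result 2 shows that the BMPV-BPST solution lacks a colour charge. We now supply it. Let $\alpha^A=(\eta^Ax)\cdot dx$ and $r=\rho^2$, and take

$$\begin{gathered}g\hat A^A=\frac{2\alpha^A}{r+\ell^2},\qquad Z_0=c_0+\frac{q_0}{r}+\frac2{9g^2}\frac{r+2\ell^2}{(r+\ell^2)^2},\qquad Z_1=c_1+\frac{q_1}r,\\ \vec Z=\frac{p\,\ell^2}{r(r+\ell^2)}\,\vec e_3,\qquad\omega=\left[j+\frac{\sqrt3\,p}{g}\left(1-\frac{\ell^4}{(r+\ell^2)^2}\right)\right]\frac{\alpha^3}{r^2},\end{gathered}\tag{3.9}$$

with $gp>0$ and $|p|<q_1$. Equations (3.2) follow from

$$g\hat F^A=\frac{2\ell^2\,d\alpha^A}{(r+\ell^2)^2},\qquad\hat{\mathfrak D}^2(u\,\vec e_3)=\left[4(ru)''-\frac{8ru}{(r+\ell^2)^2}\right]\vec e_3,\qquad\big(d(u\,\alpha^3)\big)^+=\frac{(r^2u)'}{2r}\,d\alpha^3 ,$$

which hold for any $u(r)$. This is the dyonic field D1 of Ref. [11], written in the regular gauge. The field equations leave $j$ free.

Condition (P) is manifest. For (S), we have $J=j\eta^3$ and $[\eta^A,\eta^B]=-2\varepsilon_{ABC}\eta^C$, so $(e^{sJ})^*\hat A=e^{-2sjT_3}\hat A$. The fields $\vec Z$ and $\omega$ are invariant. Hence (S) holds if and only if $\Theta$ acts as $-2jT_3$, that is,

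$$j=\tfrac{9\sqrt3}{2}\,g\,q_0\,p .\tag{3.10}$$

This is the case $m=1$ of Eq. (3.3). With this value of $j$,

$$\rho^3|\omega|\leq\frac{\sqrt3\,p}{g}\left(1+\tfrac92g^2q_0\right),\qquad\rho^6f^{-3}>R^6=\tfrac{27}2q_0(q_1^2-p^2).$$

Both $j<R^3$ and $|\omega|^2<f^{-3}$ therefore follow from

$$2p^2\left(1+\tfrac92g^2q_0\right)^2\leq9g^2q_0\,(q_1^2-p^2),$$

which holds for all small enough $p$. In this range we have a black hole with non-Abelian hair, an analytic spinning horizon and no closed causal curves outside it.

### 3.3 Other models and gauge groups

Even instantons give black holes in any SEYM theory whose scalar manifold has a $G$-invariant point $\bar h_I$. Take an even instanton of finite action and set

$$Z_I=\left(1+R^2/\rho^2\right)\bar h_I+Y_I ,$$

where $Y$ is the regular decaying solution of Eq. (1.4). It exists and is $O(\rho^{-2})$ at infinity, because the Green function of $\hat{\mathfrak D}^2$ is dominated by that of $\nabla^2$. It is unique by the maximum principle, and therefore even.

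Since $\bar h_I\hat F^I=0$, Eq. (1.5) is solved by a multiple of the divergence of the Newtonian potential of $Y_I\hat F^I$. This $\omega$ is regular, even and $O(\rho^{-3})$ at infinity. For SU($N$), Ref. [14] expresses $Y$ and $\omega$ through ADHM data.

If the instanton is dilated by a factor $L$, then $\sup|Y|$ scales as $L^{-2}$ and $\sup|\omega|$ as $L^{-3}$. For large $L$ we thus have $Z\in\mathcal C$ and $|\omega|^2<f^{-3}$ everywhere. The horizon is analytic by Result 1.

## 4 Conclusions

Near a smooth horizon of the kind studied here, the good radial coordinate is $\rho^2$. The angles and the gauge frame wind logarithmically, at rates fixed by the spin and by the colour charge. We have shown that every smooth extension has this structure, which reduces smoothness to the conditions (P) and (S).

For a colourless horizon without spin, only a reflection symmetry is needed. The role of the reflection was found in Ref. [4]. Instantons allow it to be used without introducing further horizons. To our knowledge, the solutions of Result 4 are the first asymptotically flat 5-dimensional black holes that are smooth on and outside the horizon and have no axial Killing vector. In four dimensions, static black holes without rotational symmetry were constructed perturbatively in Ref. [21].

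For a spinning horizon, axial symmetry is unavoidable, and the rotation of the hair must be compensated by its gauge rotation. This resembles the synchronization condition for scalar hair on Kerr black holes [22]. Here the angular velocity of the horizon vanishes, and the condition involves the spin and the charges instead.

Our classification covers flat base spaces, locally square-integrable $\hat F$ and non-degenerate charges. We have not determined the exact differentiability of the solutions that violate (P) or (S), and we have not considered the black strings of the null class. It would be natural to extend the criterion to orbifold points of a curved base, where the quotient could enforce (P) automatically.

## A The local form of a centre

By Uhlenbeck's theorem [16], a Yang-Mills field of finite action on a punctured 4-ball extends smoothly over the puncture. It is analytic in Coulomb gauge by elliptic regularity, and hence also in the radial gauge. In the latter,

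$$\hat{\mathcal A}_m(x)=x^n\int_0^1s\,\hat{\mathcal F}_{nm}(sx)\,ds ,$$

so $\hat{\mathcal A}$ is $\iota_x$ of an analytic self-dual form.

Call a quantity *divisible* if it is $\rho^2$ times an analytic one. This property is preserved by $u(x)\mapsto\int_0^1s^pu(sx)\,ds$ for $p\geq0$.

**The functions $Z_I$.** By Eq. (1.7), $\hat{\mathcal A}_m\hat{\mathcal A}_m$ is divisible. The Yang-Mills equation gives

$$\partial_m\hat{\mathcal A}_m=-\int_0^1s\,\big[\hat{\mathcal A}_m,(\iota_x\hat{\mathcal F})_m\big](sx)\,ds ,$$

which is divisible too. Hence, for constant $q$,

$$\hat{\mathfrak D}^2(q/\rho^2)=-4\pi^2q\,\delta^{(4)}(x)+\text{analytic}.$$

This is a local version of the known absence of logarithms in instanton Green functions [23].

Since $Z=O(\rho^{-2})$, it satisfies Eq. (1.4) on the whole ball up to a distribution supported at the origin. Apply this distribution to a test function that vanishes at the origin, cut off at radius $\epsilon$. The result is $O(\epsilon)$, so the distribution is a multiple of $\delta^{(4)}$. For the corresponding $q$, the difference $Z-q/\rho^2$ solves an elliptic equation with analytic coefficients and source. It is therefore analytic.

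**The 1-form $\omega$.** Define

$$b_{mn}(x)=\tfrac{\sqrt3}2\int_0^1q_I\hat F^I_{mn}(sx)\,ds ,$$

so that $(x\cdot\partial+1)b=\frac{\sqrt3}2q_I\hat F^I$. Cartan's formula and Eq. (1.7) give

$$\left(d\,\frac{\iota_xb}{\rho^2}\right)^+=\frac{(x\cdot\partial+1)b-(\iota_xdb)^+}{\rho^2}.$$

By the Bianchi identity, $\iota_xd\hat F^I=gf_{JK}{}^I\hat A^J\wedge\iota_x\hat F^K$, where $f_{JK}{}^I$ are the structure constants. Its self-dual part is divisible by Eq. (1.7), and hence so is $(\iota_xdb)^+$.

Thus $\iota_xb/\rho^2$ solves Eq. (1.5) up to an analytic self-dual source. That source is accounted for by an analytic $\omega_{\rm reg}$, namely a multiple of the divergence of a local solution of Poisson's equation.

What remains of $d\omega$ is closed, anti-self-dual and $O(\rho^{-4})$, so its components are harmonic. Its regular part can be absorbed in $\omega_{\rm reg}$. Its singular part has homogeneous terms of degrees $-2$, $-3$ and $-4$, each of them closed.

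A term of degree $-2$ is a constant form divided by $\rho^2$, and this is closed only if it vanishes. The inversion $x\to x/\rho^2$ sends the other two terms to closed self-dual forms with harmonic components of degrees $-1$ and $0$. The first must vanish and the second is constant. Inverting back gives $d\omega_J$.

Finally, exact terms in $\omega$ can be absorbed in $t$. This proves Eq. (2.1).

## B Logarithmic connections

The following is a smooth version, with parameters, of the classical normal form at a non-resonant regular singular point.

Write $\Omega=M(\lambda,y)\,d\lambda/\lambda+\Omega_ady^a$ and $M_0(y)=M(0,y)$. Define the group-valued function $u(s;\lambda,y)$ for $0\leq s\leq1$ by

$$\frac{du}{ds}=-s^{M_0}\,\frac{M(s\lambda,y)-M_0(y)}{s}\,s^{-M_0}\,u,\qquad u(0)=1 .$$

Because the group is compact, every derivative of the coefficient with respect to $(\lambda,y)$ is bounded by a power of $1+|\log s|$, which is integrable. So $\Pi(\lambda,y)=u(1;\lambda,y)$ is smooth up to $\lambda=0$.

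Uniqueness of solutions gives $u(s;\lambda,y)=s^{M_0}\Pi(s\lambda,y)s^{-M_0}$. Differentiating at $s=1$,

$$\lambda\partial_\lambda\Pi=\Pi M_0-M\Pi .$$

The gauge transformation $\Pi$ therefore replaces $M$ by $M_0(y)$.

The vanishing of the curvature at $\lambda=0$ now says that $\Omega_a(0,y)\,dy^a$ is flat and that $M_0$ is parallel with respect to it. On the ball $U$, a $y$-dependent gauge transformation sets $\Omega_a(0,y)=0$ and makes $M_0$ constant.

If $\Omega$ is flat, we also have $\lambda\partial_\lambda\Omega_a+[M_0,\Omega_a]=0$. Then $|\Omega_a|$ does not depend on $\lambda$, so $\Omega_a=0$.
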